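\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\dlog}{dlog}

\title{Tropical fans of unirational varieties:\\ rigidity and birational universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the inverse problem of tropical implicitization: is the tropicalization of an irreducible variety always that of a unirational one? The answer is yes for curves. We prove that it is no in every higher dimension, even if multiplicities are ignored. In fact, every variety of dimension at least $2$ over a number field has a very affine model that is determined by the support of its tropicalization, up to power maps, translation and Galois conjugation. In dimension at least $3$ we prove a similar statement for homology classes in products of projective lines. In particular, there is a class of an irreducible subvariety of $(\PP^1)^N$ no multiple of which is the class of an irreducible uniruled subvariety.
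\end{abstract}

\maketitle

\section{Introduction}

Tropical implicitization computes the tropicalization of a variety from a rational parametrization \cite{STY,ST,RST}. This paper concerns the inverse problem: can every tropicalization of an irreducible variety be obtained in this way? For curves there is no obstruction. Given lattice vectors $v_i$ with $\sum v_i=0$ and distinct $c_i\in\CC$, the image of $t\mapsto\prod(t-c_i)^{v_i}$ tropicalizes to the union of the rays spanned by the $v_i$. We answer the question in all higher dimensions, in three settings.

\subsection*{I. Supports of tropical varieties}
From dimension $2$ on, the underlying set of a tropical variety can determine all of its irreducible realizations, and can force them to dominate a prescribed variety. See Theorem~\ref{thm:A}.

\subsection*{II. Multidegrees}
The weighted fan determines the degrees of the coordinate projections, and hence a homology class in $(\PP^1)^N$. From dimension $3$ on, even the ray spanned by this class can force such a domination. See Theorem~\ref{thm:B}.

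\subsection*{III. Newton polytopes}
For hypersurfaces the weighted fan is equivalent to the Newton polytope. Every lattice polygon is the Newton polygon of a rational curve \cite{STY,DS}. We record that this fails in every higher dimension. See Theorem~\ref{thm:C}.

\subsection{Formal statement of results}
Let $k\subset\CC$ be a number field. For a $k$-variety $V$ and an embedding $\sigma\colon k\to\CC$, let $V^\sigma$ be the resulting complex variety. For $Y\subset\GG_m^N$, let $\trop(Y)\subset\RR^N$ be its tropicalization for the trivial valuation, regarded only as a set. We write $[p]$ for the $p$th power map of $\GG_m^N$.

\begin{mainthm}\label{thm:A}
Let $V$ be a geometrically irreducible $k$-variety of dimension $r\geq2$. There is a closed subvariety $X\subset\GG_m^N$, birational to $V$ over $k$, with the following property. An irreducible closed subvariety $Y\subset(\CC^\times)^N$ satisfies $\trop(Y)=\trop(X)$ if and only if
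\[
[p](Y)=\tau\cdot[q](X^\sigma)
\]
for some positive integers $p,q$, some $\tau\in(\CC^\times)^N$ and some $\sigma$. Moreover, every such $Y$ admits a dominant rational map to a conjugate $V^\sigma$.
\end{mainthm}

\begin{mainthm}\label{thm:B}
Let $V$ be a geometrically irreducible $k$-variety of dimension $r\geq3$. There is a closed subvariety $Z\subset(\PP^1)^{N}$, birational to $V$ over $k$, with the following property. Every irreducible complex subvariety $Y\subset(\PP^1)^N$ whose homology class is a positive rational multiple of $[Z]$ admits a dominant rational map to a conjugate $V^\sigma$.
\end{mainthm}

The maps in these theorems are generically finite. Unirationality and uniruledness pass from the source of such a map to its target, and general type passes from the target to the source. All three properties are invariant under conjugation. This gives the answer to the inverse problem.

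\begin{corollary}
In Theorem~\ref{thm:A}, the set $\trop(X)$ is the tropicalization of a unirational variety if and only if $V_\CC$ is unirational. In Theorem~\ref{thm:B}, some multiple of $[Z]$ is the class of a unirational variety if and only if $V_\CC$ is unirational.

In particular, for each $r\geq2$ there is a realizable $r$-dimensional fan all of whose irreducible realizations, with any multiplicities, are of general type. For each $r\geq3$ there is a ray in some $H_{2r}((\PP^1)^N,\QQ)$ with the same property.
\end{corollary}

Thus recognizing the tropicalizations of unirational varieties includes the problem of recognizing which varieties over $\overline\QQ$ are unirational. The last result is elementary.

\begin{mainthm}\label{thm:C}
For $n\geq3$, no irreducible hypersurface in $(\CC^\times)^n$ with Newton polytope
\[
\operatorname{conv}(e_1,\dots,e_n,-e_1-\dots-e_n)
\]
is uniruled.
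\end{mainthm}

\subsection{Related results and future directions}
Katz and Payne \cite{KP} showed that realization spaces of weighted fans satisfy Murphy's law. They use matroid fans with weight one, whose realizations are linear spaces and hence rational. Yu \cite{Yu} observed that the support of a tropicalization determines the algebraic matroid of the coordinates, and deduced obstructions to realizability that do not depend on weights. We apply her observation to monomials in the coordinates. The algebraic matroid of the coordinates alone cannot obstruct rationality, because in characteristic zero every algebraic matroid is linear \cite{Ing}.

The closest precedent for Theorem~\ref{thm:A} is in birational anabelian geometry. Bogomolov and Tschinkel \cite{BT} reconstruct a function field of dimension at least $2$ from its multiplicative group modulo constants, together with the relation of algebraic dependence; see also \cite{BRT}. The idea that this relation recovers addition, up to a power, is theirs, and Lemma~\ref{lem:five} is a variant of their functional equations. Their hypotheses concern the entire multiplicative group. Here we show that a finite set of functions, chosen in advance, works against all competing varieties at once.

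Evans and Hrushovski \cite{EH} recover algebraic groups from algebraic dependence. Their group configuration theorem is the main outside input to Theorem~\ref{thm:B}. Our encoding of equations by successive sums and products goes back to von Staudt. Theorem~\ref{thm:B} may be contrasted with Huh's theorem \cite{Huh} for a product of two projective spaces, where realizability of a class up to a multiple is governed by log-concavity.

Three questions are not settled here. We do not know whether Theorem~\ref{thm:B} holds for surfaces, whether every lattice polytope has a \emph{dilate} that is the Newton polytope of a unirational hypersurface, or whether the rays of Theorem~\ref{thm:B} are limits of rays spanned by rational varieties.

\section{Preliminaries}

\subsection{Algebraic dependence and tropicalization}
Dependence always means algebraic dependence over $\CC$. For a field $L\supset\CC$, let $\Omega_L$ be the space of differentials over $\CC$. Elements of $L$ are independent if and only if their differentials are linearly independent over $L$. In particular, $df=0$ only for $f\in\CC$.

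Suppose that $f,g$ are nonconstant and $\dlog f=c\dlog g$ with $c\in\CC$. Taking residues on the curve with function field $\CC(f,g)$ shows that $c=p/q$ is rational. Then $f^q/g^p$ is constant.

For irreducible $Y\subset(\CC^\times)^N$ we have $\dim\trop(Y)=\dim Y$. For a homomorphism of tori $\pi$, the set $\trop(\overline{\pi(Y)})$ is the image of $\trop(Y)$ under the corresponding linear map \cite[Chapter 3]{MS}. These two facts give the following.

\begin{lemma}\label{lem:trop}
The set $\trop(Y)$ determines the transcendence degree of every finite set of Laurent monomials restricted to $Y$. In particular, it determines which monomials are constant on $Y$.
\end{lemma}

\subsection{The group configuration}
Two tuples in a field extension of $\CC$ are \emph{interalgebraic} if they generate subfields with the same algebraic closure.

\begin{theorem}[{Evans--Hrushovski \cite[Section 2.1]{EH}}]\label{thm:EH}
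Let $L\supset\CC$ be algebraically closed. Let $y_{pq}\in L$ be six elements indexed by the edges of the complete graph $K_4$, whose algebraic matroid is the cycle matroid of $K_4$. Then there are a connected one-dimensional algebraic group $G$ over $\CC$ and points $\gamma_p\in G(L)$, indexed by the vertices, such that $\gamma_p-\gamma_q$ is interalgebraic with $y_{pq}$ for each edge.
\end{theorem}

The group $G$, written additively, is $\GG_a$, $\GG_m$ or an elliptic curve.

\section{Reconstruction from finitely many functions}

Fix $V$ of dimension $r\geq2$, and put $K=\CC(V)$. Let $F\subset k(V)$ be a finite set of nonconstant functions containing an independent pair. Define $\Gamma(F)$ to consist of the functions
\[
x,\qquad 1-x,\qquad \frac{x}{1-x}\qquad\qquad(x\in F)
\]
and
\[
x-y,\qquad \frac xy,\qquad\frac{x-y}{y},\qquad\frac{1-x}{1-y},\qquad\frac{x-y}{1-y}
\qquad\qquad(x,y\in F\text{ independent}).
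\]
All of them are nonconstant.

\begin{definition}
Let $\Gamma\supset\Gamma(F)$ be a finite set of nonconstant functions, and let $L\supset\CC$ be a field. A map $\omega\colon\Gamma\to\Omega_L$ is \textbf{admissible} if the following hold for all $g,h,l\in\Gamma$.
\begin{enumerate}
\item The form $\omega(g)$ is closed.
\item If $gh/l$ is constant, then $\omega(l)=\omega(g)+\omega(h)$.
\item We have $\omega(g)\wedge\omega(h)=0$ if and only if $g$ and $h$ are dependent.
\end{enumerate}
\end{definition}

The model example is $\omega=\dlog$. Every nonconstant function is independent of at least one member of a given independent pair. Hence (3) implies that $\omega(g)\neq0$ for all $g$.

Fix an admissible $\omega$. For $x\in F$, the forms $\omega(x)$ and $\omega(1-x)$ are proportional over $L$. They are distinct, since their difference is $\omega(x/(1-x))$. So there is a unique $\psi(x)\in L\setminus\{0,1\}$ with
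\begin{equation}\label{eq:psi}
\psi(x)\,\omega(x)+(1-\psi(x))\,\omega(1-x)=0.
\end{equation}
In the model example, $\psi(x)=x$.

\subsection{The basic case: five points on a line}
The functions $x,y,1-x,1-y,x-y$ generate the units of $M_{0,5}$ modulo constants. The following computation on this surface drives the reconstruction.

\begin{lemma}\label{lem:five}
There is a constant $\kappa\in\CC$ such that, for all $x\in F$,
\[
\dlog\psi(x)=\kappa\,\omega(x),\qquad \dlog(1-\psi(x))=\kappa\,\omega(1-x).
\]
For all independent $x,y\in F$, we have $\psi(x)\neq\psi(y)$ and
\[
\dlog(\psi(x)-\psi(y))=\kappa\,\omega(x-y).
\]
\end{lemma}

\begin{proof}
Take independent $x,y\in F$. Put $u=\psi(x)$, $v=\psi(y)$, $\alpha=\omega(x)$, $\beta=\omega(y)$ and $\delta=\omega(x-y)$. Then $\alpha\wedge\beta\neq0$, and
\[
\alpha':=\omega(1-x)=\frac{u}{u-1}\alpha,\qquad
\beta':=\omega(1-y)=\frac{v}{v-1}\beta .
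\]
Since $\alpha$ and $\alpha'$ are closed, $du\wedge\alpha=0$. Write $\dlog u=a\alpha$ with $a\in L$. Differentiating gives $da\wedge\alpha=0$. In the same way, $\dlog v=b\beta$ with $db\wedge\beta=0$.

The function $(x-y)/y$ depends on $x/y$, and $(x-y)/(1-y)$ depends on $(1-x)/(1-y)$. By (2) and (3) there are $p,q\in L$ with
\[
\delta=p\alpha+(1-p)\beta=q\alpha'+(1-q)\beta'.
\]
Comparing coefficients gives $q=p(1-1/u)$ and $1-q=(1-p)(1-1/v)$. Adding these equations gives $p/u+(1-p)/v=0$. Therefore $u\neq v$, $p=u/(u-v)$, and
\begin{equation}\label{eq:delta}
(u-v)\delta=u\alpha-v\beta.
\end{equation}
The forms $\delta$, $u\alpha$ and $v\beta$ are closed, so $(du-dv)\wedge\delta=0$. Hence
\[
0=(au\alpha-bv\beta)\wedge(u\alpha-v\beta)=uv(b-a)\,\alpha\wedge\beta,
\]
and $a=b$. Now $da\wedge\alpha=da\wedge\beta=0$, so $a$ is a constant $\kappa$. The asserted identities for this pair follow from \eqref{eq:psi} and \eqref{eq:delta}.

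The value of $\kappa$ is determined by either member of the pair. The graph of independent pairs in $F$ is connected, so $\kappa$ does not depend on the pair.
\end{proof}

We call $\omega$ \emph{degenerate} if $\kappa=0$. In that case every $\psi(x)$ is constant, so $\omega(1-x)$ is a constant multiple of $\omega(x)$ for every $x\in F$.

\begin{lemma}\label{lem:ring}
Suppose that $\omega$ is nondegenerate, and let $x,y\in F$ be independent. If $x+y\in F$, then $\psi(x+y)=\psi(x)+\psi(y)$. If $xy\in F$, then $\psi(xy)=\psi(x)\psi(y)$.
\end{lemma}

\begin{proof}
Since $\kappa\neq0$, the elements $u=\psi(x)$ and $v=\psi(y)$ are independent. Apply Lemma~\ref{lem:five} to the pairs $(x+y,x)$ and $(x+y,y)$. It gives constants $C,C'$ with
\[
\psi(x+y)=u+Cv=C'u+v.
\]
Hence $C=1$.

For the product, $\dlog\psi(xy)=\kappa\omega(x)+\kappa\omega(y)$, so $\psi(xy)=Cuv$ for a constant $C$. We also have $\omega(xy-y)=\omega(1-x)+\omega(y)$. Lemma~\ref{lem:five} for the pair $(xy,y)$ therefore gives $Cuv-v=C'(u-1)v$ for a constant $C'$. As $u$ is nonconstant, $C=C'=1$.
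\end{proof}

\subsection{Encoding the equations of $V$}
Let $A$ be the coordinate ring of a nonempty affine open subset of $V$. It is a finitely generated $\QQ$-algebra. Choose generators $a_1,\dots,a_m$ over $\QQ$ such that $a_1,\dots,a_r$ are independent. Adding $a_1$ to any constant generator, we may assume that all the $a_i$ are nonconstant.

\begin{proposition}\label{prop:reconstruct}
There is a finite set $F\subset A$ of nonconstant functions, containing the $a_i$, with the following property. For every nondegenerate admissible $\omega$, the map $\psi$ extends to a ring homomorphism $\theta\colon A\to L$. The restriction $\sigma=\theta|_k$ takes values in $\CC$, and $\theta$ induces an isomorphism
\[
\CC(V^\sigma)\cong\CC(\psi(a_1),\dots,\psi(a_m))\subset L.
\]
Moreover, $\dlog\theta(g)=\kappa\,\omega(g)$ for all $g\in\Gamma(F)$.
\end{proposition}

\begin{proof}
\textbf{Step I. The choice of $F$.}
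Choose finitely many generators of the kernel of $\QQ[T_1,\dots,T_m]\to A$. After clearing denominators, each is an equation
\begin{equation}\label{eq:rel}
M_1+\dots+M_i=M'_1+\dots+M'_j,
\end{equation}
where the terms are monomials with coefficient $1$, and repetitions are allowed. Multiply each equation by a power of $T_1$ so that all of its terms are nonconstant in $K$. This is possible because each term excludes at most one exponent.

Let $\mathcal M$ be the set of terms of the resulting equations. Let $\mathcal D$ be the set of monomials dividing them, together with $1$. Let $\mathcal S$ be the set of initial partial sums of their sides, together with $0$. We use the same letters for the values of these polynomials in $A$.

We claim that there is $t=a_1^pa_2^q$, with $p,q\geq1$, such that each function $tD$ $(D\in\mathcal D)$ and each function $t+S$ $(S\in\mathcal S)$ is independent of each single function
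\[
g\in\mathcal M\cup\{a_1,\dots,a_m\}.
\]
First choose $t_0=a_1^{p_0}a_2^{q_0}$, with $p_0,q_0\geq1$, such that $dt_0\wedge dg\neq0$ for all these $g$. Each $g$ excludes at most one ratio $p_0/q_0$. Next take $t=t_0^n$. Each of the finitely many expressions
\[
(n\dlog t_0+\dlog D)\wedge dg,\qquad (nt_0^{n-1}dt_0+dS)\wedge dg
\]
vanishes for at most one $n$. This proves the claim.

Let $F$ consist of the $a_i$, the elements of $\mathcal M$, the functions $tD$ and $t+S$, and the functions $a_1^ia_2^j$ with $1\leq i\leq p$ and $1\leq j\leq q$. This set does not depend on $\omega$.

\medskip\noindent
\textbf{Step II. The homomorphism.}
Put $b_i=\psi(a_i)$ and $b=(b_1,\dots,b_m)$. We apply Lemma~\ref{lem:ring} repeatedly. For $i,j\geq1$, the function $a_1^ia_2^j$ is independent of $a_1$ and is independent of $a_2$. By induction, $\psi(a_1^ia_2^j)=b_1^ib_2^j$. In particular, $\psi(t)=b_1^pb_2^q$.

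Multiplying by one generator at a time gives $\psi(tD)=\psi(t)D(b)$ for $D\in\mathcal D$. For $M\in\mathcal M$ we also have $\psi(tM)=\psi(t)\psi(M)$, so $\psi(M)=M(b)$. Adding one term at a time now gives
\[
\psi(t+S)=\psi(t)+S(b)\qquad(S\in\mathcal S).
\]
The two sides of \eqref{eq:rel} define the same element $t+S$ of $F$. Hence $b$ satisfies the multiplied equations. Since $b_1\neq0$, it satisfies the original equations too. Thus $a_i\mapsto b_i$ defines a homomorphism $\theta\colon A\to L$, and the formulas above show that $\theta=\psi$ on $F$.

\medskip\noindent
\textbf{Step III. Injectivity.}
The elements of $\theta(k)$ are algebraic over $\QQ$, so they lie in $\CC$. We obtain a homomorphism of $\CC$-algebras $A\otimes_{k,\sigma}\CC\to L$. Its source is a domain of dimension $r$. It is injective once we know that $b_1,\dots,b_r$ are independent.

We arrange this by a choice of generators made before Step I: we require that the $a_i$ include the functions
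\[
c_j=a_1+\dots+a_j\qquad(2\leq j\leq r),
\]
and we impose on $\omega$ the rank condition
\begin{equation}\label{eq:rank}
\omega(a_1)\wedge\dots\wedge\omega(a_r)\neq0,
\end{equation}
as explained in the convention below. Then $\dlog b_i=\kappa\,\omega(a_i)$ shows that $b_1,\dots,b_r$ are independent. So $\theta$ extends to the function field. The last assertion follows from Lemma~\ref{lem:five} and condition (2).
\end{proof}

\noindent\textbf{Convention.} In Proposition~\ref{prop:reconstruct} and from now on, admissibility includes the rank condition \eqref{eq:rank}. For $r=2$ it is a case of (3), and we verify it in both applications. We fix $F$ as in the proposition.

\section{Rigid tropical fans}

\subsection{Proof of Theorem~\ref{thm:A}}
Let $\Gamma=\Gamma(F)$ and $N=|\Gamma|$. Let $X$ be the closure of the image of the rational map $V\dashrightarrow\GG_m^N$ whose coordinates are the elements of $\Gamma$. Since $\Gamma$ contains the $a_i$, the variety $X$ is birational to $V$ over $k$.

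Conjugation and translation do not change the tropicalization, and $[p]$ dilates it by $p$. Since a tropicalization is a union of cones, the equation in the theorem implies $\trop(Y)=\trop(X)$.

Conversely, suppose that $\trop(Y)=\trop(X)$. Let $L=\CC(Y)$, let $y_g\in L$ be the coordinate indexed by $g\in\Gamma$, and set
\[
\omega(g)=\dlog y_g .
\]
These forms are closed. If $gh/l$ is constant, then so is $y_gy_h/y_l$, by Lemma~\ref{lem:trop}. This gives (2). The same lemma gives (3) and \eqref{eq:rank}. Thus $\omega$ is admissible.

Put $x=a_1$. If $\omega$ were degenerate, then $\dlog y_{1-x}$ would be a constant multiple of $\dlog y_x$. Some monomial $y_x^iy_{1-x}^j$ with $(i,j)\neq(0,0)$ would then be constant. By Lemma~\ref{lem:trop}, the function $x^i(1-x)^j$ would be constant, which is false.

Proposition~\ref{prop:reconstruct} therefore gives an embedding $\CC(V^\sigma)\subset\CC(Y)$, that is, a dominant rational map $Y\dashrightarrow V^\sigma$. It also gives $\dlog\theta(g)=\kappa\dlog y_g$ for all $g$. Hence $\kappa=p/q$ is rational, with $q>0$, and
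\[
y_g^p=\tau_g\,\theta(g)^q
\]
for constants $\tau_g\in\CC^\times$. The tuple $(\theta(g))_g$ is a generic point of $X^\sigma$, and power maps are finite. So $[p](Y)=\tau\cdot[q](X^\sigma)$.

It remains to check that $p>0$. Tropicalize this equation and project to the coordinates $x$ and $1-x$. Both $\trop(X)$ and $\trop(Y)$ project onto the tropical line with rays $(1,0)$, $(0,1)$ and $(-1,-1)$. This set is not invariant under negation, so $p$ and $q$ have the same sign. \qed

\section{Multidegrees}

For an irreducible $r$-dimensional subvariety $Y\subset(\PP^1)^N$ and a set $B$ of $r$ coordinates, let $d_Y(B)$ be the degree of the projection $Y\to(\PP^1)^B$. It is zero exactly when these coordinates are dependent. The numbers $d_Y(B)$ are the coefficients of the class $[Y]$.

They do not refer to a torus structure, so the admissible map now has to be constructed. We first construct it from the algebraic matroid, and then use the degrees to prove that it is nondegenerate.

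\subsection{The embedding}
Assume that $r\geq3$, and put $x=a_1$ and $y=a_2$. Let
\[
H=\Bigl\{x,\ x^2,\ 1-x,\ \frac{x}{1-x}\Bigr\},\qquad \Gamma=\Gamma(F)\cup H\cup yH .
\]
In this section we identify functions that differ by a constant factor. Call a tuple of functions \emph{affinely independent} if their logarithmic differentials are affinely independent in the $K$-vector space $\Omega_K$.

The logarithmic differentials of the monomials in $a_1,\dots,a_r$ are Zariski dense in $\Omega_K\cong K^r$. So we can choose such a monomial $e$ for which the pairs $(g,e)$ and $(g,he)$ are independent, for all $g,h\in\Gamma$. Put
\[
\cA=\{1,e\}\cup\Gamma\cup e\Gamma .
\]
Since $r\geq3$, the same density gives monomials $s,t$ such that $(s,1,x,y)$ is affinely independent, and $(s,t,a,b)$ is affinely independent for all distinct $a,b\in\cA$.

Let $Z$ be the closure of the image of $V\dashrightarrow(\PP^1)^N$, where the coordinates are the ratios of distinct elements of $\cA\cup\{s,t\}$. These include $\Gamma$, so $Z$ is birational to $V$.

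\subsection{Proof of Theorem~\ref{thm:B}}
Let $[Y]$ be a positive multiple of $[Z]$. Write $y_g$ for the coordinate of $Y$ indexed by $g$. The coordinates of $Y$ and of $Z$ have the same algebraic matroid. Let $L$ be an algebraic closure of $\CC(Y)$, and let $\ell_g$ be the line $L\,dy_g\subset\Omega_L$.

\medskip\noindent
\textbf{Step I. Closed forms.}
Put $\eta_s=0$, and choose $0\neq\eta_t\in\ell_{t/s}$. For $a\in\cA$, the lines $\ell_{a/s}$, $\ell_{a/t}$ and $\ell_{t/s}$ are distinct and coplanar. So there is a unique $\eta_a$ with
\begin{equation}\label{eq:eta}
\eta_a\in\ell_{a/s},\qquad \eta_a-\eta_t\in\ell_{a/t}.
\end{equation}
Rescaling $\eta_t$ rescales every $\eta_a$ by the same factor. For the choice $\eta_t=dy_{t/s}$, all the $\eta_a$ lie in $\Omega_{\CC(Y)}$.

For distinct $a,b\in\cA$, the ratios among $s,t,a,b$ have the cycle matroid of $K_4$. Apply Theorem~\ref{thm:EH} to the corresponding coordinates of $Y$. Let $\xi_p$ be the pullback under $\gamma_p$ of a nonzero invariant differential on $G$. The $\xi_p$ are closed, and $\xi_p-\xi_q$ spans $\ell_{p/q}$. By the uniqueness in \eqref{eq:eta}, there is $\rho\in L^\times$ with
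\begin{equation}\label{eq:rho}
\eta_p=\rho\,(\xi_p-\xi_s)\qquad(p=s,t,a,b).
\end{equation}
In particular, $\eta_a-\eta_b$ spans $\ell_{a/b}$.

Rescale $\eta_t$ so that $\rho=1$ for the quadruple $(s,t,1,x)$. Then $\eta_t$ and $\eta_1$ are closed and linearly independent. For any other quadruple $(s,t,1,b)$, differentiating \eqref{eq:rho} gives $d\rho\wedge\eta_t=d\rho\wedge\eta_1=0$. So $\rho$ is constant, and $\eta_b$ is closed.

\medskip\noindent
\textbf{Step II. Admissibility.}
For $g\in\cA\setminus\{1\}$, set $\omega(g)=\eta_g-\eta_1$. This is a closed form spanning $\ell_g$, which gives (1), (3) and \eqref{eq:rank}.

Suppose that $g,h\in\cA$ are independent and that $gh\in\cA$. The form
\[
(\eta_{gh}-\eta_g)-(\eta_h-\eta_1)=(\eta_{gh}-\eta_h)-(\eta_g-\eta_1)
\]
lies in $\ell_h\cap\ell_g=0$. So $\omega(gh)=\omega(g)+\omega(h)$. For arbitrary $g,h\in\Gamma$ with $gh\in\Gamma$, apply this to the independent pairs $(gh,e)$, $(g,he)$ and $(h,e)$:
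\[
\omega(gh)+\omega(e)=\omega(ghe)=\omega(g)+\omega(he)=\omega(g)+\omega(h)+\omega(e).
\]
This proves (2), so $\omega|_\Gamma$ is admissible.

\medskip\noindent
\textbf{Step III. Nondegeneracy.}
Suppose that $\omega$ is degenerate, so that $\omega(1-x)=c\,\omega(x)$ with $c\in\CC$. For $h\in H$ we then have
\begin{equation}\label{eq:ch}
\omega(hy)=c_h\,\omega(x)+\omega(y).
\end{equation}
In the order in which $H$ is listed, the constants $c_h$ are $1,\ 2,\ c,\ 1-c$. All are nonzero. Put $w=(a_3,\dots,a_r)$. We compute the ratio
\[
R_h=\frac{d_Y(hy,\,y,\,w)}{d_Y(hy,\,x,\,w)}
\]
in two ways.

First, it equals the same ratio for $Z$. We have $\CC(hy,x,w)=\CC(x,y,w)$ and $\CC(hy,y,w)=\CC(h,y,w)$. So $R_h$ is the degree of $h$ as a rational function of $x$, and its values are
\begin{equation}\label{eq:R}
R_h=1,\ 2,\ 1,\ 1 .
\end{equation}

For the second computation, apply Theorem~\ref{thm:EH} to the quadruple $(s,1,x,y)$. Let $\varpi$ be a nonzero invariant differential on the resulting group $G$. Put $\gamma=\gamma_x-\gamma_1$ and $\gamma'=\gamma_y-\gamma_1$. Both pairs $(\omega(x),\omega(y))$ and $(\gamma^*\varpi,\gamma'^*\varpi)$ lie in $\ell_x\times\ell_y$ and have their difference in $\ell_{x/y}$. So they agree up to a common factor in $L^\times$.

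The field $\CC(y_x,\gamma)$ is the function field of a curve. Let $\lambda$ be the ratio $\deg y_x/\deg\gamma$ on that curve, where $\gamma$ is regarded as a map to the smooth completion of $G$. Define $\lambda'$ in the same way from $y_y$ and $\gamma'$.

Pass to a generically finite cover $Y'$ of $Y$ on which $\gamma$ and $\gamma'$ are rational maps. This does not change $R_h$. Let $C$ be the smooth completion of a component of a general fiber of
\[
(y_{hy},y_{a_3},\dots,y_{a_r})\colon Y'\dashrightarrow\CC^{r-1}.
\]
The maps $\gamma$ and $\gamma'$ are nonconstant on $C$. Since $dy_{hy}$ vanishes on $C$, equation \eqref{eq:ch} gives
\[
\gamma'^*\varpi=-c_h\,\gamma^*\varpi\qquad\text{on }C.
\]
We claim that $\deg(\gamma'|_C)=|c_h|^\epsilon\deg(\gamma|_C)$, where $\epsilon$ depends only on $G$.
\begin{itemize}
\item If $G=\GG_a$, then $\gamma'+c_h\gamma$ is constant, so $\epsilon=0$.
\item If $G=\GG_m$, then taking residues gives $\operatorname{div}\gamma'=-c_h\operatorname{div}\gamma$. So $\epsilon=1$, and $c_h$ is rational.
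\item If $G$ is an elliptic curve, then integrating the pullbacks of $\varpi\wedge\overline\varpi$ over $C$ gives $\epsilon=2$.
\end{itemize}
The degrees of $y_x$ and $y_y$ on $C$ are $\lambda\deg(\gamma|_C)$ and $\lambda'\deg(\gamma'|_C)$. Summing over the components of the fiber, we obtain
\[
R_h=(\lambda'/\lambda)\,|c_h|^\epsilon .
\]

Compare this with \eqref{eq:R}. The case $h=x$ gives $\lambda=\lambda'$. The case $h=x^2$ gives $\epsilon=1$, so $G=\GG_m$ and $c$ is rational. The last two cases give $|c|=|1-c|=1$, which no rational number satisfies. Hence $\omega$ is nondegenerate.

\medskip\noindent
\textbf{Step IV. Descent.}
By \eqref{eq:psi}, the element $\psi(a_i)$ is a rational function of the ratio $\omega(1-a_i)/\omega(a_i)$. This ratio does not depend on the scaling of $\eta_t$, so it lies in $\CC(Y)$ by Step I. Proposition~\ref{prop:reconstruct} now embeds $\CC(V^\sigma)$ in $\CC(Y)$. \qed

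\section{Newton polytopes}

\subsection{Proof of Theorem~\ref{thm:C}}
The hypersurfaces in question form the classical mirror family of Calabi--Yau hypersurfaces in $\PP^n$; see \cite{Bat}. The point is that none of its members, including the singular ones, is uniruled.

The barycentric coordinates of a lattice point of the simplex differ from one another by integers. So the only lattice points are the vertices and the origin. After rescaling the variables and the equation, the hypersurface is given by
\[
f=x_1+\dots+x_n+\frac1{x_1\cdots x_n}-c=0,\qquad c\in\CC .
\]
At a singular point all the $x_i$ equal a number $\zeta$ with $\zeta^{n+1}=1$ and $c=(n+1)\zeta$. In logarithmic coordinates the Hessian there is $\zeta(I+J)$, where $J$ is the all-ones matrix. It is invertible, so the only possible singularity is an ordinary double point.

Let $W$ be a smooth projective toric variety whose fan refines the normal fan of the simplex, and let $\overline Y\subset W$ be the closure of the hypersurface. The part of $f$ supported on any proper face has affinely independent exponents. It therefore defines a smooth or empty hypersurface in the corresponding orbits. Hence $\overline Y$ is smooth along the toric boundary.

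The origin is an interior lattice point, so $f$ has a pole along every toric divisor. Thus
\[
\frac1f\,\dlog x_1\wedge\dots\wedge\dlog x_n
\]
is a section of $K_W+\overline Y$. Its residue is a nonzero section of the dualizing sheaf of $\overline Y$. An ordinary double point of dimension $n-1\geq2$ is a canonical singularity, so this section extends to a holomorphic top form on a resolution. A smooth projective variety with such a form is not uniruled. \qed

\end{document}
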